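\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Mod}{Mod}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}

\title{Dehn twists have roots of many degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Margalit and Schleimer proved that every Dehn twist on a closed orientable surface of genus $g\ge2$ has a nontrivial root. We prove that every Dehn twist has roots of at least $(c-o(1))\,g(\log\log g/\log g)^2$ different degrees, where $c=1.3238\ldots$ is an explicit constant. Both the order of magnitude and the constant are best possible. For a nonseparating twist, the number of degrees was previously known to lie between constant multiples of $\sqrt g$ and $g$.
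\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed orientable surface of genus $g\ge2$, and let $T\in\Mod(S_g)$ be the Dehn twist about an essential simple closed curve. A \emph{root of degree $n$} is an $f\in\Mod(S_g)$ with $f^n=T$. Let $N(T)$ be the number of integers $n\ge2$ that occur as degrees of roots of $T$. All nonseparating twists are conjugate. We write $R(g)$ for their set of degrees $n\geq 2$, and put $N_g=|R(g)|$.

\subsection*{Previous results}
The theorem of Margalit and Schleimer \cite{MS} is that $N(T)\ge1$ for every $T$. The main point is that $2g-1\in R(g)$.

McCullough and Rajeevsarathy \cite{MR}, and independently Monden \cite{Mo}, described the roots of a nonseparating twist by arithmetic data. Rajeevsarathy \cite{Ra} did the same for separating twists. By \cite{MR}, the set $R(g)$ contains every odd $n\ge3$ with $(n-1)(n-2)/2<g$. Moreover, every element of $R(g)$ is odd, and is either $2g-1$ or less than $6(g+1)/5$. Hence
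\[
\sqrt g\ll N_g\ll g .
\]
To my knowledge these are the best orders of magnitude previously known. It is remarked in \cite{MR} that the full set of degrees is hard to extract from the arithmetic description.

\subsection*{New results}
Let $\gamma$ be Euler's constant, and put
\[
C=\frac1{1-e^{-\gamma}}=2.2802\ldots,\qquad \beta=C\log2-1=0.5805\ldots,\qquad
\Phi(g)=g\Big(\frac{\log\log g}{\log g}\Big)^2 .
\]
Thus $C\beta=1.3238\ldots$.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] As $g\to\infty$, every Dehn twist $T\in\Mod(S_g)$ satisfies $N(T)\ge(C\beta-o(1))\Phi(g)$, uniformly in $T$.
\item[(b)] $N_g\ll\Phi(g)$. Hence $N_g\asymp\Phi(g)$ for all $g$.
\item[(c)] For every $\eps>0$ there is $\eta>0$ such that $N_g\le(C\beta+\eps)\Phi(g)$ for all but $O_\eps(X^{1-\eta})$ of the genera $g\le X$.
\end{enumerate}
In particular, $N_g\sim C\beta\,\Phi(g)$ as $g\to\infty$ in a set of density one, and the constant in (a) is best possible.
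\end{theorem}

I do not know whether the exceptional set in (c) can be removed. For separating twists only the lower bound is claimed.

An integer is \emph{$t$-dense} if all ratios of its consecutive divisors are at most $t$. Let $\cD(x,t)$ be the set of $t$-dense integers up to $x$. Part (a) rests on the following arithmetic theorem.

\begin{theorem}\label{sums}
Fix $0<\eps<1/2$ and let $t=(\log x)^{1-\eps}$. For all but $o(|\cD(x,t)|)$ of the integers $n\in\cD(x,t)$, every integer in $[1,2n]$ is a sum of at most
\[
\frac{1+\eps}{\beta}\cdot\frac{\log x}{\log\log x}
\]
proper divisors of $n$, with repetitions allowed.
\end{theorem}

Here is the plan. An odd $n$ lies in $R(g)$ roughly when the residue of $2-2g$ modulo $n$ is a sum of at most $2g/n$ divisors of $n$. A typical $(\log n)$-dense integer has $(\log n)^{1+\beta+o(1)}$ divisors. We prove that, except near $1$ and $n$, their logarithms leave no gap longer than $(\log n)^{-\beta+o(1)}$. The greedy algorithm then gives Theorem~\ref{sums}, and counting arguments give the upper bounds.

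We use results of Tenenbaum, Saias and Weingartner on dense divisors, stated in Section~\ref{s:model}. The random model is a variant of Kubilius's model. The count of close pairs of divisors in Proposition~\ref{gaps} follows an idea of Maier and Tenenbaum \cite{MT}. Covering by random subset sums goes back to Erd\H os and R\'enyi \cite{ER}. The use of close divisors in the greedy algorithm is standard in the theory of Egyptian fractions; see \cite{TY,Hu}.

\section{Reduction to arithmetic}

Throughout, $G=2g-2$. By \cite[Theorem 1.1]{MR}, an integer $n\ge2$ lies in $R(g)$ if and only if there are an integer $g_0\ge0$, proper divisors $d_1,\dots,d_m$ of $n$, units $a,b$ modulo $n$, and units $c_i$ modulo $n/d_i$, such that
\begin{equation}\label{data}
a+b\equiv ab,\qquad a+b+\sum_i c_id_i\equiv0\pmod n,\qquad G=2g_0n+\sum_i(n-d_i).
\end{equation}
These data describe a faithful orientation-preserving action of $\Z/n$ on $S_{g-1}$ with two distinguished fixed points. As recalled above, they force $n$ to be odd and at most $2g-1$.

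\begin{lemma}\label{criterion}
Let $n\ge3$ be odd, and consider representations
\begin{equation}\label{rep}
G=Mn-(d_1+\dots+d_m),\qquad m\le M,
\end{equation}
where $M$ is an integer and the $d_i$ are proper divisors of $n$. If $n\in R(g)$, then such a representation exists, and $M\le 3G/(2n)$. Conversely, if one exists with $d_1=d_2=1$, then $n\in R(g)$.
\end{lemma}

\begin{proof}
Given \eqref{data}, take $M=2g_0+m$. Since $d_i\le n/3$, we have $G\ge2Mn/3$.

Conversely, $G$ is even while $n$ and the $d_i$ are odd, so $g_0=(M-m)/2$ is a nonnegative integer. Take $a=b=2$, and $c_i=1$ for $i\ge3$. By the Chinese remainder theorem, every residue modulo the odd number $n$ is a sum of two units. So we can choose $c_1,c_2$ to satisfy \eqref{data}.
\end{proof}

\begin{lemma}\label{separating}
If $T$ is the twist about a separating curve with a side of genus $g_1$, then $N(T)\ge2N_{g_1+1}$.
\end{lemma}

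\begin{proof}
Let $n\in R(g_1+1)$. Then $\Z/n$ acts on $S_{g_1}$ with a fixed point. Take the generator that rotates by $2\pi/n$ there, remove an invariant disc, and undo the rotation in a collar. After inverting if necessary, we get a mapping class $f$, supported on the side of genus $g_1$, with $f^n=T$.

The same construction applied to a hyperelliptic involution gives $j$, supported on the other side, with $j^2=T$. The classes $f$ and $j$ commute, and $n$ is odd, so $(f^{(1-n)/2}j)^{2n}=T^{1-n}T^n=T$. Thus both $n$ and $2n$ are degrees of roots of $T$.
\end{proof}

\section{Dense divisors and a random model}\label{s:model}

We write $P^+(n)$ and $P^-(n)$ for the largest and smallest prime factors of $n$, and $\tau(n)$ for the number of divisors. The functions $\omega(n)$ and $\Omega(n)$ count prime factors without and with multiplicity.

From now on $L$ is large, and
\[
\ell=\log L,\qquad |\log x-L|\le4\ell,\qquad L^{1/2}\le t\le L^7,\qquad h=\log t,\qquad V=\ell^3,\qquad U=\frac L{\sqrt\ell}.
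\]
Note that $h\asymp\ell$. Estimates are uniform in $x$ and $t$, and may depend on parameters declared fixed. \emph{Almost all} $n\in\cD(x,t)$ means all but $o(x\ell/L)$.

We use the following known results, valid for all $t\ge2$.
\begin{enumerate}
\item[(D1)] \cite[Lemma 2.2]{Te} If $n=p_1\cdots p_r$ with primes $p_1\le\dots\le p_r$, then $n$ is $t$-dense if and only if $p_j\le tp_1\cdots p_{j-1}$ for all $j$.
\item[(D2)] \cite[Theorem 1]{Sa} For $y\ge1$, $|\cD(y,t)|\ll y\log t/\log(yt)$.
\item[(D3)] \cite[Corollary 2]{W1} For $y\ge t$,
\[
|\cD(y,t)|=\frac{Cy\log t}{\log(yt)}\Big(1+O\Big(\frac1{\log t}+\frac{\log^2t}{\log^2y}\Big)\Big).
\]
\item[(D4)] \cite[Theorem 1]{W2} Let $\xi=\xi(y)\to\infty$. Uniformly for $y\ge t$, all but $O(|\cD(y,t)|/\xi^2)$ of the $n\in\cD(y,t)$ satisfy
\[
|\omega(n)-C\log\log y+(C-1)\log\log t|\le\xi\sqrt{\log\log y}.
\]
The same holds for $\Omega$.
\end{enumerate}
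We also use Mertens's estimates, the prime number theorem with its classical error term, the Brun--Titchmarsh inequality, and the sieve bound
\begin{equation}\label{sieve}
\#\{1<b\le y:P^-(b)\ge z\}\ll y/\log z\qquad(z\ge2).
\end{equation}

In our range of parameters, (D4) shows that $\omega(n)$ and $\Omega(n)$ are $(C+o(1))\ell$ for almost all $n\in\cD(x,t)$. Partial summation in (D2) gives
\begin{equation}\label{recip}
\sum_{a\in\cD(x,t)}\frac1a\ll\ell^2.
\end{equation}
By (D1), the number of even elements of $\cD(x,t)$ lies between $|\cD(x/2,t)|$ and $|\cD(x/2,2t)|$. So (D3) gives
\begin{equation}\label{odd}
\#\{n\in\cD(x,t):n\text{ odd}\}=\Big(\frac C2+o(1)\Big)\frac{xh}L .
\end{equation}

\subsection*{The model}
A \emph{configuration} is a multiset of positive reals, called points, with finitely many in each bounded set. For a configuration, let $F(u)$ be the sum of its points in $[0,u]$, and put
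\[
Z(u)=F(u)-u .
\]
Let $\cA(w)$ be the set of configurations with $Z(u)\ge-h$ for all $u\in[0,w]$. This property is preserved when points are added.

An integer $n$ defines the configuration $\Pi_n$ of the logarithms of its prime factors, with multiplicity. We write $Z_n$ for its function $Z$. If $n$ is $t$-dense and $w<\log P^+(n)$, then $\Pi_n\in\cA(w)$ by (D1).

The random configuration $\Pi$ contains $\log p$ with multiplicity $\nu_p$, where the $\nu_p$ are independent. For $p\le e^V$ we take $\PP(\nu_p=j)=(1-1/p)p^{-j}$. For $p>e^V$ we take $\nu_p$ to be Poisson with mean $1/p$. Mertens's estimates give $\sum_{\log p\le u}\EE(\nu_p\log p)^j\ll u^j$ for $j=1,2,3$, and
\begin{equation}\label{moments}
\EE Z(u)=O(1),\qquad \EE F(u)^3\ll u^3 .
\end{equation}

Call $n$ \emph{admissible} if $p^2\nmid n$ for all $p>e^V$. All but $O(xe^{-V})$ integers up to $x$ are admissible. If $a$ is admissible, $w\ge1/2$, and no prime factor of $a$ exceeds $e^w$, then
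\begin{equation}\label{mass}
\PP\big(\Pi\cap[0,w]=\Pi_a\big)\asymp\frac1{aw}.
\end{equation}

\begin{lemma}\label{survival}
\leavevmode
\begin{enumerate}
\item[(a)] If $\sigma\ge1$ and $0\le v\le w-\sigma-1$, then
\[
\PP\big(Z(u)-Z(v)\ge-\sigma\text{ for all }u\in[v,w]\big)\ll\sigma/w .
\]
In particular, $\PP(\cA(w))\ll h/w$ for all $w>0$.
\item[(b)] If $\sigma\ge0$ and $v>0$, then
\[
\PP\big(\cA(w),\text{ and }Z(u)\le\sigma\text{ for some }u\in[v,w-\sigma-h-1]\big)\ll\frac hw\cdot\frac{\sigma+h}v .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call the event $\mathcal S$. We may assume that $w$ is large. If $v>w/2$, then $\mathcal S$ requires a point in $(v,v+\sigma+1]$. This has probability $O(\sigma/v)$.

Suppose $v\le w/2$. Stop the process $Z(u)-Z(v)+\sigma+1$, $u\ge v$, when it reaches $0$, or at time $w$ if that comes first. Call the stopped value $Y$. There are no downward jumps, so $Y\ge0$. Since $Z(u)-\EE Z(u)$ is a martingale, optional stopping and \eqref{moments} give $\EE Y\ll\sigma$.

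Let $\mathcal B$ be the event that $(w/2,w]$ contains at least four points. Then $\PP(\mathcal B)\gg1$, and $Y\ge w$ on $\mathcal S\cap\mathcal B$. Both events are increasing in the independent variables $\nu_p$. Harris's correlation inequality therefore gives
\[
\PP(\mathcal S)\PP(\mathcal B)\le\PP(\mathcal S\cap\mathcal B)\le\EE Y/w\ll\sigma/w .
\]

(b) The event requires $\cA(v)$, which has probability $O(h/v)$. Let $u_0$ be the first time in the stated interval with $Z(u_0)\le\sigma$, and condition on the process up to $u_0$. For $\cA(w)$ to hold, we need $Z(u)-Z(u_0)\ge-(\sigma+h)$ on $[u_0,w]$. By (a) and independence of increments, this has conditional probability $O((\sigma+h)/w)$.
\end{proof}

\begin{lemma}\label{smooth}
For $w>0$,
\[
\#\{n\in\cD(x,t):P^+(n)\le e^w\}\ll\frac{x\ell}L\Big(\frac wL\Big)^2+\frac x{L^3}.
\]
\end{lemma}

\begin{proof}
By (D2) we may assume $w\le L/4$. We may also restrict to admissible $n>x/L^3$. Write $n=ap$, where $p=P^+(n)$ and $v<\log p\le2v$ for some $v\in\{w/2,w/4,\dots\}$. Then $\Pi_a\in\cA(v)$ and $\log a\ge L/2$. Given $a$, there are $O(x/(av))$ choices of $p$. By \eqref{mass}, the contribution of $v$ is
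\[
\ll x\,\PP\big(\cA(v),\ F(2v)\ge L/2\big).
\]
By Minkowski's inequality, independence of increments, Lemma~\ref{survival} and \eqref{moments},
\[
\|1_{\cA(v)}F(2v)\|_3\le\sum_{u=v,v/2,\dots}\PP(\cA(u))^{1/3}\,\|F(2u)-F(u)\|_3\ll(hv^2)^{1/3}.
\]
So $v$ contributes $O(xhv^2/L^3)$, by Markov's inequality. Now sum over $v$.
\end{proof}

In particular, $P^+(n)>e^U$, and hence $\Pi_n\in\cA(U)$, for almost all $n\in\cD(x,t)$.

\begin{lemma}\label{transfer}
Let $\mathcal E$ be an event determined by the points in $[0,U]$, with $\PP(\mathcal E)\ll1/U$. Then $\Pi_n\notin\mathcal E$ for almost all $n\in\cD(x,t)$.
\end{lemma}

\begin{proof}
We may assume that $n$ is admissible and that $n=ab$, where $a$ is the part of $n$ composed of primes up to $e^U$, and $b>1$. By \eqref{sieve}, each $a$ arises from $O(x/(aU))$ integers $n$. By \eqref{mass}, the number of $n$ with $\Pi_n\in\mathcal E$ is $\ll x\PP(\mathcal E)\ll x/U=o(x\ell/L)$.
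\end{proof}

Call $n\in\cD(x,t)$ \emph{typical} if $n>x/L$, $P^+(n)>e^U$, $\Omega(n)\le3\ell$, and
\begin{align}
Z_n(u)&\ge u/\ell^2 &&\text{for }V/2\le u\le U/2,\label{slack1}\\
Z_n(u)&\ge L/\ell^3 &&\text{for }U/2\le u<\log P^+(n).\label{slack2}
\end{align}

\begin{lemma}\label{typical}
Almost all $n\in\cD(x,t)$ are typical.
\end{lemma}

\begin{proof}
Only \eqref{slack1} and \eqref{slack2} remain to be checked. Cover $[V/2,U/2]$ by $O(\ell)$ intervals $[v,2v]$, with $v=2^jV/2$. Apply Lemma~\ref{survival}(b) with $w=U$ and $\sigma=2v/\ell^2$. The probability that $\cA(U)$ holds and the inequality in \eqref{slack1} fails is
\[
\ll\frac hU\Big(\frac1\ell+\frac hV\Big)\ll\frac1U .
\]
So Lemma~\ref{transfer} gives \eqref{slack1} for almost all $n$.

Put $\sigma=L/\ell^3$, and suppose that $n>x/L$ and that \eqref{slack2} fails at $u$. Write $n=apb$, where $a$ is the part of $n$ composed of primes up to $e^u$, and $p=P^-(n/a)$. Then $a$ is $t$-dense, $\log p>U/2$, and $-h\le\log a-\log p\le\sigma$. For each $a$, the possible primes $p$ satisfy $\sum1/p\ll\sigma/U$. By \eqref{sieve} and \eqref{recip}, the number of such $n$ with $b>1$ is
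\[
\ll\sum_a\sum_p\frac x{apU}\ll\frac{x\ell^2\sigma}{U^2}=\frac xL .
\]
If $b=1$, then $\log a=L/2+O(\sigma)$. These $a$ satisfy $\sum1/a\ll\sigma h/L\ll1$ by (D2), and each allows $O(x/(aL))$ primes $p$. This again gives $O(x/L)$ integers.
\end{proof}

\section{Removable prime factors}

We need many prime factors that can be removed from $n$ without destroying the density of its divisors. Call the window $I_i=(2^i,2^{i+1}]$ \emph{rich} for a configuration if it contains a point $q$, called a \emph{witness}, such that
\[
Z(u)\ge8\cdot2^i\qquad\text{for all }u\in[q,U/2].
\]

\begin{lemma}\label{rich}
Fix $0<a<b<1$. There is $\kappa>0$ such that, for almost all $n\in\cD(x,t)$, at least $\kappa\ell$ of the windows contained in $[L^a,L^b]$ are rich for $\Pi_n$.
\end{lemma}

\begin{proof}
We work in the model. The indices $i,j$ range over the windows in $[L^a,L^b]$, of which there are at least $(b-a)\ell$ and at most $2\ell$.

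Put $\Delta=U/\ell^2$. The events $\cA(w)\setminus\cA(w+\Delta)$, for $w=U/2,\,U/2+\Delta,\dots$, are disjoint subsets of $\cA(U/2)$. So we can fix $w\in[U/2,U]$ for which this event has probability $O(\ell^{-2}h/U)$. Write $\cA=\cA(w)$. For $i<j$, let $\mathcal T_{ij}$ be the event that $\cA$ holds and $Z(u)\le18\cdot2^i$ for some $u\in[2^j,w]$. Lemma~\ref{survival}(b), with $w+\Delta$ in place of $w$, gives
\begin{equation}\label{tight}
\PP(\mathcal T_{ij})\ll\frac hU\,(2^{i-j}+\ell^{-2}).
\end{equation}

Let $\mu_i=\log2+o(1)$ be the expected number of points in $I_i$. Let $Q$ range over the ordered $9$-tuples of distinct points of $\Pi$ in $I_i$, where copies of a multiple point count as distinct. Since $\Pi$ is a Poisson process on $I_i$, the multivariate Mecke formula \cite[Chapter 4]{LP} gives, for every nonnegative function $f$ of configurations,
\begin{equation}\label{mecke}
\EE\Big(\mu_i^{-9}\sum_Qf(\Pi\setminus Q)\Big)=\EE f(\Pi).
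\end{equation}
Put $K=\lceil6/(b-a)\rceil$. Let $J_i$ be the indicator of the event that $\cA$ holds and $I_i$ contains at most $K$ points. Put
\[
X_i=\mu_i^{-9}\sum_QJ_i(\Pi\setminus Q).
\]
Both $J_i$ and $X_i$ are $O(1)$ and vanish outside $\cA$. If $X_i\ne0$, then $I_i$ is rich. Indeed, let $q$ be the largest point of a contributing $Q$. Then $Z(u)\ge9\cdot2^i-h\ge8\cdot2^i$ on $[q,w]$.

We compare $\sum X_i$ with $\sum J_i$. For $i\ne j$ we have $J_i(\Pi\setminus Q)J_j(\Pi)=(J_iJ_j)(\Pi\setminus Q)$. So \eqref{mecke} gives $\EE X_iJ_j=\EE J_iJ_j$.

Now let $i<j$, and let $Q,Q'$ be tuples in $I_i,I_j$ respectively. Then
\[
J_i(\Pi\setminus Q)\,J_j(\Pi\setminus Q')=(J_iJ_j)\big(\Pi\setminus(Q\cup Q')\big),
\]
unless the left side is $1$ and $\Pi\setminus(Q\cup Q')\notin\cA$. In this exceptional case the failure occurs at some $u>2^j$, because $\Pi\setminus Q\in\cA$. Restoring $Q$ raises $Z(u)$ by at most $18\cdot2^i$, so $\Pi\setminus Q'\in\mathcal T_{ij}$. Also, there are then only $O(1)$ choices for $Q$. Applying \eqref{mecke} twice to the main term and once to the exceptional terms, we get
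\[
\EE X_iX_j=\EE J_iJ_j+O(\PP(\mathcal T_{ij})).
\]
Hence $\EE(X_i-J_i)(X_j-J_j)\ll\PP(\mathcal T_{ij})$. Each diagonal term is $O(\PP(\cA))=O(h/U)$. By \eqref{tight},
\[
\EE\Big(\sum_i(X_i-J_i)\Big)^2\ll\frac{h\ell}U .
\]
So $|\sum_i(X_i-J_i)|\le(b-a)\ell/4$ outside an event of probability $O(1/U)$.

By Lemma~\ref{transfer}, this inequality holds for $\Pi_n$ for almost all $n$. If $n$ is also typical, then $\sum J_i\ge(b-a)\ell-3\ell/K\ge(b-a)\ell/2$. Therefore $\sum X_i\ge(b-a)\ell/4$. Since the $X_i$ are bounded, $\gg\ell$ of them are nonzero.
\end{proof}

\section{Gaps between divisors}

For a finite multiset $P$ of reals, let $\Sigma(P)$ be its set of subset sums, and let $\|P\|$ be its total sum. Thus $\Sigma(\Pi_n)=\{\log d:d\mid n\}$. For indexed numbers $Y_i$ and a set of indices $\Gamma$, put $Y_\Gamma=\sum_{i\in\Gamma}Y_i$. In this section $|B|$ denotes the Lebesgue measure of $B\subset\R$.

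\begin{lemma}\label{translates}
Let $B\subset\R$ be measurable, and suppose that $|B\cap J|\ge\rho W>0$ for every interval $J$ of length $W$. Let $Y_1,\dots,Y_m$, $m\geq1$, be independent random variables whose densities have total variation at most $1/H$ on $\R$, where $H\ge W$. Then, for every real $y$,
\[
\PP\big(y\notin B+\Sigma(\{Y_1,\dots,Y_m\})\big)\ll\frac1{\rho2^m}+\frac WH .
\]
\end{lemma}

\begin{proof}
On each interval $[jW,(j+1)W)$, let $\phi$ be the multiple of $1_B$ that has average $1$. Then $0\le\phi\le1/\rho$, and $\phi-1$ has a primitive bounded by $W$. Integration by parts gives $|\EE\phi(z-Y_i)-1|\le W/H$ for all $z$ and $i$.

Let $\Xi$ be the average of $\phi(y-Y_\Gamma)$ over the nonempty sets $\Gamma$. Then $\EE\Xi=1+O(W/H)$. For $\Gamma\ne\Gamma'$, integrate first over a variable that occurs in only one of the two sums. This gives $\EE\,\phi(y-Y_\Gamma)\phi(y-Y_{\Gamma'})=1+O(W/H)$. Each diagonal term is $O(1/\rho)$. Hence
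\[
\PP(\Xi=0)\le\EE(\Xi-1)^2\ll\frac1{\rho2^m}+\frac WH .\qedhere
\]
\end{proof}

We will use the following observation twice. Suppose that a configuration has at most $3\ell$ points in $[0,U]$ and satisfies the inequality in \eqref{slack1}. Fix $0<s<1$, and let $q_1\le\dots\le q_r$ be its points in $(V,L^s]$. Put $q_0=V$ and $F_j=F(V)+q_1+\dots+q_j$. Since $Z\ge0$ on $[V,L^s]$, we have $q_{j+1}\le F_j$ and $F_r\ge L^s$. So $F_{j+1}\le2F_j$, and
\begin{equation}\label{doubling}
L^s\le2^{r-j}F_j\le3\ell\,2^{r-j}q_j\qquad(0\le j\le r).
\end{equation}

\begin{proposition}\label{gaps}
Fix $0<s<s'<1$, and let $\delta=\delta(L)\in[1/L,1]$. Let $r(n)$ be the number of points of $\Pi_n$ in $(V,L^s]$. For almost all $n\in\cD(x,t)$ the following holds. If
\begin{equation}\label{enough}
2^{r(n)}\delta\ge L^s\ell^{-5},
\end{equation}
then every closed interval of length $4\delta$ in $[L^{s'},\log n-L^{s'}]$ contains the logarithm of a divisor of $n$.
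\end{proposition}

\begin{proof}
Put $\eta=(s'-s)/4$, and let $\kappa$ be given by Lemma~\ref{rich} for $[L^{s+\eta},L^{s+2\eta}]$. Put
\[
\theta=\min(\kappa,\eta)/10,\qquad K=\lceil4/\theta\rceil,\qquad E=L^{s'-\theta/3}.
\]
Call a configuration \emph{regular} if:
\begin{itemize}
\item it lies in $\cA(U)$ and has at most $3\ell$ points in $[0,U]$;
\item it satisfies the inequalities in \eqref{slack1} and \eqref{enough};
\item it has at least $\kappa\ell$ rich windows in $[L^{s+\eta},L^{s+2\eta}]$, and at least $K$ rich windows in $[L^{s'-\theta},L^{s'-\theta/2}]$.
\end{itemize}
Call a finite multiset $P$ \emph{full} if $\Sigma(P)$ meets every closed interval of length $4\delta$ in $[E,\|P\|-E]$. Call a configuration \emph{good} if its points in $[0,U]$, listed in increasing order, have a full initial segment that includes all the points up to $L^{s'}$. In Steps 1--4 we prove that
\begin{equation}\label{claim}
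\PP(\Pi\text{ is regular but not good})\ll1/U .
\end{equation}

\smallskip\noindent\emph{Step 1: conditioning.}
Put $\lambda=\ell^{-3}$. Cover $(V,U]$ by \emph{cells} $(v,(1+\lambda)v]$, where $v=V(1+\lambda)^j$ and $j\ge0$. Condition on the points up to $V$ and on the number of points in each cell. Consider an atom of this conditioning that contains a regular configuration $\Pi^0$, and label the points of $\Pi^0$. Conditionally, $\Pi$ is obtained by moving each point in a cell independently to a position $\log p$ in that cell, with probability proportional to $1/p$.

By the prime number theorem, $\sum_{\log p\le u}1/p=\log u+\text{const}+O(L^{-20})$ for $u\ge V$. So the distribution function of a moved point is within $O(L^{-19})$ of the one with density proportional to $1/u$ on its cell. On the cell that density is $\asymp1/(\lambda v)\ge1/L$, and its total variation on $\R$ is $O(1/(\lambda v))$. By coupling quantiles, we replace the moved points by independent variables with these densities, changing each point by at most $L^{-10}$. Call the resulting configuration $\Pi'$.

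Choose witnesses of $\Pi^0$ from distinct rich windows: a set $Q_1$ of $\lceil\kappa\ell\rceil$ from the first range, and a set $Q_2$ of $K$ from the second. The two ranges are disjoint. Put $Q=Q_1\cup Q_2$.

Let $u\le U/2$, and suppose that $I_i$ is the highest window with a chosen witness at most $u$. In $\Pi^0$, the points of $Q$ up to $u$ have sum at most $4\cdot2^i\le Z(u)/2$. Hence $\Pi^0\setminus Q$ satisfies $F(u)\ge(1+\frac12\ell^{-2})u$ on $[V/2,U/2]$. After any movement of its points within their cells, it still satisfies
\[
F(u)\ge\frac{1+\frac12\ell^{-2}}{(1+\lambda)^2}\,u\ge u\qquad(V\le u\le U/2).
\]
So $\Pi\setminus Q$ and $\Pi'\setminus Q$ always lie in $\cA(U/2)$.

In particular, the atoms under consideration lie in $\cA(U/2)$, and their total probability is $O(h/U)$. To prove \eqref{claim}, it suffices to show that on each such atom $\Pi$ is good with conditional probability $1-O(1/\ell)$.

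Let $P$ consist of the points up to $V$ and the points in cells that meet $(V,L^{s'}]$. Put $P_0=P\setminus Q$. Until the end of Step 4, these labelled sets carry their positions in $\Pi'$. We have $\|P\|\le6\ell L^{s'}$ and $\|Q\|\le E-1$. The set $P_0$ is an initial segment of $\Pi'\setminus Q\in\cA(U/2)$. So each of its points exceeds the sum of the preceding ones by at most $h$. By induction, consecutive elements of $\Sigma(P_0)$ differ by at most $h$.

\smallskip\noindent\emph{Step 2: covering a proportion $\ell^{-8}$.}
Let $P_1\subset P_0$ consist of the points that lie in $(V,L^s]$ in $\Pi^0$. Let $q_1\le\dots\le q_r$ be their positions in $\Pi^0$, and $Y_1,\dots,Y_r$ their positions in $\Pi'$. Let $\mathcal N$ be the number of ordered pairs $\Gamma,\Gamma'\subset\{1,\dots,r\}$ with $|Y_\Gamma-Y_{\Gamma'}|\le\delta$.

There are at most $2^{r+j}$ pairs with $\max(\Gamma\triangle\Gamma')=j$. By integrating over $Y_j$ and using \eqref{doubling}, we see that each is counted with probability $\ll\delta/(\lambda q_j)\ll\delta\ell^42^{r-j}L^{-s}$. Since $r\le3\ell$, \eqref{enough} gives
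\[
\EE\mathcal N\ll2^r+4^r\delta\ell^5L^{-s}\ll4^r\delta\ell^5L^{-s}.
\]
So $\mathcal N\le4^r\delta\ell^6L^{-s}$ with probability $1-O(1/\ell)$. In that case the Cauchy--Schwarz inequality, applied to $\sum_\Gamma1_{[Y_\Gamma,Y_\Gamma+\delta]}$, gives
\begin{equation}\label{measure}
\big|\Sigma(P_1)+[0,\delta]\big|\ge\frac{(2^r\delta)^2}{\delta\mathcal N}\ge L^s\ell^{-6}.
\end{equation}
Fix positions of the points of $P_0$ for which \eqref{measure} holds. Put
\[
I=[0,\|P_0\|],\qquad B=\big(\Sigma(P_0)+[0,\delta]\big)\cup(\R\setminus I),\qquad W=\ell^2L^s .
\]
We claim that $|B\cap J|\ge\ell^{-8}W$ for every interval $J$ of length $W$. This is clear if at least half of $J$ lies outside $I$. Otherwise, take a subset of $P_0$ whose sum is within $h$ of the midpoint of $J\cap I$, and vary its intersection with $P_1$. Since $\|P_1\|\le6\ell L^s=o(W)$, we get a translate of $\Sigma(P_1)+[0,\delta]$ inside $B\cap J$. The claim follows from \eqref{measure}.

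\smallskip\noindent\emph{Step 3: covering almost everything.}
Apply Lemma~\ref{translates} to the points of $Q_1$, with $\rho=\ell^{-8}$ and $H\asymp\lambda L^{s+\eta}$. Each real number lies outside $B+\Sigma(Q_1)$ with probability
\[
O\big(\ell^8L^{-\kappa\log2}+\ell^5L^{-\eta}\big)\le L^{-5\theta}.
\]
Put $\mathcal U=I\setminus(B+\Sigma(Q_1))$. By Fubini's theorem and Markov's inequality, $|\mathcal U|\le L^{s'-3\theta}$ with probability $1-O(1/\ell)$. Fix positions of the points of $Q_1$ for which this holds.

\smallskip\noindent\emph{Step 4: covering everything.}
Each point $Y$ of $Q_2$ has density $O(\ell^3L^{\theta-s'})$. So for fixed $y$ we have $\PP(y-Y\in\mathcal U)\le L^{-\theta}$. The probability that this happens for all $K$ points of $Q_2$ is at most $L^{-4}$. The grid $\delta\Z\cap[E,\|P_0\|]$ has at most $L^2$ elements. So with probability $1-O(L^{-2})$, every grid element $y$ has some $Y\in Q_2$ with $y-Y\notin\mathcal U$.

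Suppose that this happens. Since $\|Q\|\le E$, we have $y-\Sigma(Q)\subset I$ for each grid element $y$. It follows that
\[
y\in(B\cap I)+\Sigma(Q)\subset\Sigma(P)+[0,\delta].
\]
An interval $[z,z+4\delta]\subset[E,\|P_0\|]$ has a grid element in $[z+2\delta,z+3\delta]$. So $\Sigma(P)$ meets $[z+\delta,z+3\delta]$.

Returning from $\Pi'$ to $\Pi$ changes each subset sum by at most $3\ell L^{-10}<\delta$. Since $\|Q\|\le E-1$, the initial segment $P$ of $\Pi$ is therefore full. This proves \eqref{claim}.

\smallskip\noindent\emph{Step 5: the remaining primes.}
By Lemmas~\ref{transfer}, \ref{typical} and \ref{rich}, and by \eqref{claim}, all but $o(x\ell/L)$ of the $n\in\cD(x,t)$ satisfying \eqref{enough} are typical and have $\Pi_n$ good. Take such an $n$.

Let $P$ be a full initial segment of $\Pi_n$ that includes all the points up to $L^{s'}$, and let $q$ be the next point. Letting $u$ increase to $q$ in \eqref{slack1} or \eqref{slack2} gives
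\[
\|P\|-q\ge\min(L^{s'}/\ell^2,\,L/\ell^3)\ge2E+4\delta .
\]
So $[E,\|P\|-E]$ and its translate by $q$ overlap in length at least $4\delta$. Hence $P\cup\{q\}$ is full. By induction $\Pi_n$ is full. Since $E\le L^{s'}$, the proposition follows.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~\ref{sums}]
We keep the conventions of Section~\ref{s:model}, take $t=L^{1-\eps}$, and prove that $(1+\eps)L/(\beta\ell)$ divisors suffice for almost all $n\in\cD(x,t)$. The theorem is the case $L=\log x$.

First apply Proposition~\ref{gaps} with $s=\eps/4$, $s'=\eps/2$ and $\delta=1/8$. For typical $n$, condition \eqref{enough} follows from \eqref{doubling} with $j=0$. So for almost all $n$:
\begin{enumerate}
\item[(i)] $\Sigma(\Pi_n)$ meets every closed interval of length $1/2$ in $[L^{\eps/2},\log n-L^{\eps/2}]$.
\end{enumerate}

Next fix $0<\xi<\beta/2$ with $\beta/(\beta-2\xi)<1+\eps$. For fixed $0<s<1$, the primes up to $x$ with $\log p\notin(V,L^s]$ have reciprocal sum at most $2(1-s)\ell$. The number of $n\le x$ divisible by at least $j=\lceil\xi\ell\rceil$ of these primes is at most
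\[
x\,\frac{(2(1-s)\ell)^j}{j!}\le x\Big(\frac{2e(1-s)}\xi\Big)^j\le\frac x{L^2},
\]
provided that $s$ is close enough to $1$. Fix such an $s$. By (D4), $r(n)\ge(C-2\xi)\ell$ for almost all $n\in\cD(x,t)$. With $\delta=L^{-\beta+2\xi}$ we then have $2^{r(n)}\delta\ge L$, so \eqref{enough} holds. Put $s'=(1+s)/2$. By Proposition~\ref{gaps}, for almost all $n$:
\begin{enumerate}
\item[(ii)] $\Sigma(\Pi_n)$ meets every closed interval of length $4\delta$ in $[L^{s'},\log n-L^{s'}]$.
\end{enumerate}

Let $n>1$ be $t$-dense and satisfy (i) and (ii). Starting from an integer in $[1,2n]$, repeatedly subtract the largest proper divisor $d$ of $n$ that does not exceed the current value $y$. We count the steps needed to reach $0$ in three groups.

The divisor following $d$ is at most $td$, and it either exceeds $y$ or equals $n$. So $d\ge y/(2t)$, and every step lowers $\log y$ by at least $1/(2t)$. Hence there are $O(tL^{\eps/2})=O(L^{1-\eps/2})$ steps with $\log y$ within $L^{\eps/2}+1$ of $0$ or $\log n$.

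In every other step, (i) gives $d\ge e^{-1/2}y$. So $O(L^{s'})$ of those steps have $\log y$ within $L^{s'}+1$ of $0$ or $\log n$.

In each remaining step, (ii) gives $y-d\le4\delta y$. There are at most
\[
1+\frac{\log n}{\log(1/(4\delta))}\le\frac{(1+o(1))L}{(\beta-2\xi)\ell}
\]
such steps. For large $L$ the total is at most $(1+\eps)L/(\beta\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Fix $0<\eps<1/2$. Take
\[
L=\log g,\qquad t=L^{1-\eps},\qquad x=\frac{\beta G\ell}{(1+2\eps)L}.
\]
Let $n\in\cD(x,t)$ be odd, at least $3$, and have the property just proved. Put $M=\lceil G/n\rceil+1$, so that $Mn-G-2\in[1,2n]$. Then $Mn-G$ is a sum of $m$ proper divisors of $n$, two of which equal $1$, with
\[
m\le\frac{(1+\eps)L}{\beta\ell}+2\le\frac Gx\le M .
\]
By Lemma~\ref{criterion}, $n\in R(g)$. So \eqref{odd} gives
\[
N_g\ge\Big(\frac C2-o(1)\Big)\frac{x(1-\eps)\ell}L=\Big(C\beta\,\frac{1-\eps}{1+2\eps}-o(1)\Big)\Phi(g).
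\]
Since $\eps$ is arbitrary, this proves the nonseparating case.

A separating curve has a side of genus $g_1$ with $g/2\le g_1<g$. Then $2\Phi(g_1+1)\ge(1-o(1))\Phi(g)$, and Lemma~\ref{separating} completes the proof.
\end{proof}

\section{The upper bounds}

Let $L=\log g$. The degrees $n\le G/L^3$ number $o(\Phi(g))$. The other degrees lie in the blocks
\[
R_x=R(g)\cap(x/2,x],\qquad x\in\{2G,\,G,\,G/2,\dots\},\quad x\ge G/L^3 .
\]
For such a block put $k=3G/x$, so that $3/2\le k\le3L^3$. By Lemma~\ref{criterion}, each $n\in R_x$ has a representation \eqref{rep} with $m\le M\le k$.

\begin{lemma}\label{mustbedense}
\leavevmode
\begin{enumerate}
\item[(a)] All but $O(x/L^3)$ elements of $R_x$ are $L^7$-dense.
\item[(b)] Fix $0<\eps<1$. If $k\le L$, then all but $o(x\ell/L)$ elements of $R_x$ are $L^{1+\eps}$-dense.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $n\in R_x$ is not $t_1$-dense, where $t_1\ge3$. By (D1), $n=ab$, where $a$ is the product of an initial segment of the prime factors, $b>1$, and $P^-(b)>at_1$. A divisor of $n$ is either a multiple of $b$, or at most $n/P^-(b)<b/t_1$. So \eqref{rep} gives $G=jb-z$, with $j$ an integer and $0\le z\le kb/t_1$. Since $ak/3\le G/b\le2ak/3$, we have $ak/3\le j\le ak$. Therefore
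\[
0\le n-\frac{aG}j=\frac{az}j\le\frac{3x}{at_1}.
\]
Thus, given $a$, the integer $n$ lies in one of at most $ak$ intervals of length $3x/(at_1)$.

(a) Take $t_1=L^7$. Since $a^2t_1<x$, each of these intervals contains at most $4x/(a^2t_1)$ multiples of $a$. The number of $n$ is therefore $\ll\sum_{a\le x}kx/(at_1)\ll x/L^3$.

(b) Take $t_1=L^{1+\eps}$. By (a) and Lemma~\ref{typical}, we may assume that $n$ is a typical element of $\cD(x,L^7)$. The function $Z_n$ is negative just to the left of $\log P^-(b)$. So \eqref{slack1} and \eqref{slack2} force $a<P^-(b)\le e^V$.

Write $n=n'p$ with $p=P^+(n)>e^U$. Then $n'\in\cD(x,L^7)$, and given $n'$ there are at most $3\ell$ choices of $a$. Given both, $p$ lies in one of at most $ak$ intervals of length $3x/(at_1n')\ge e^{U/2}$. By the Brun--Titchmarsh inequality there are $O(kx/(t_1n'U))$ choices of $p$. By \eqref{recip}, the total is $O(\ell^3kx/(t_1U))=o(x/L)$.
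\end{proof}

\begin{lemma}\label{block}
Put $y=k\ell/L$. Then $|R_x|\ll\Phi(g)\min(y,1/y)+x/L^3$.
\end{lemma}

\begin{proof}
Note that $x\ell/L\asymp\Phi(g)/y$. So the bound with $1/y$ follows from Lemma~\ref{mustbedense}(a) and (D2).

For the bound with $y$, we may assume that $n$ is $L^7$-dense. Since $\sum_{n\le x}\tau(n)\ll xL$, we may also assume that $\tau(n)\le L^4$. Write $n=n'p$ with $p=P^+(n)$. Each $d_i$ in \eqref{rep} has the form $e_i$ or $pe_i$, with $e_i\mid n'$. Given $n'$, there are at most $k(2L^4+1)^k\le L^{5k}$ choices for $M$, the $e_i$ and these forms.

Each choice turns \eqref{rep} into an equation $G=up-v$, with $u$ and $v\ge0$ given. As $G>0$, it has at most one solution $p$. So the number of $n$ with $p>L^{5k+3}$ is at most $xL^{-5k-3}\cdot L^{5k}=x/L^3$.

The remaining $n$ have $\log P^+(n)\le8k\ell$. By Lemma~\ref{smooth}, they number $O(y^2x\ell/L+x/L^3)$.
\end{proof}

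\begin{proof}[Proof of Theorem~\ref{main}(b)]
The values of $x$ and of $y$ for the blocks form geometric progressions. Summing Lemma~\ref{block} gives $N_g\ll\Phi(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Fix $0<\eps<1/2$. By Lemma~\ref{block}, there is $A=A(\eps)$ such that, for large $g$, the blocks with $y\notin[1/A,A]$ contain at most $\eps\Phi(g)$ degrees. There are boundedly many other blocks, and they have $k\le L$ and $x\ell/L\asymp\Phi(g)$. By Lemma~\ref{mustbedense}(b) and (D4), all but $o(\Phi(g))$ of their elements are $L^{1+\eps}$-dense and satisfy
\begin{equation}\label{taubound}
\tau(n)\le2^{\Omega(n)}\le L^{1+\beta(1+\eps/2)} .
\end{equation}
All degrees are odd. By \eqref{odd}, the number of odd $L^{1+\eps}$-dense integers up to $\beta G\ell/((1-\eps)L)$ is $\big(C\beta\frac{1+\eps}{1-\eps}+o(1)\big)\Phi(g)$. Hence
\begin{equation}\label{final}
N_g\le\Big(C\beta\,\frac{1+\eps}{1-\eps}+\eps+o(1)\Big)\Phi(g)+N_g^*,
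\end{equation}
where $N_g^*$ counts the $n\in R(g)$ that satisfy \eqref{taubound} and
\begin{equation}\label{short}
\frac Gn\le\frac{(1-\eps)L}{\beta\ell}.
\end{equation}

We bound the sum of $N_g^*$ over $X/2<g\le X$, for large $X$. Replacing $L=\log g$ by $L=\log X$ only weakens \eqref{taubound} and \eqref{short}, so we do this. Fix $n\le2X$ satisfying \eqref{taubound}, and count the values of $G$ that satisfy \eqref{rep} and \eqref{short}.

We have $m\le M\le 3G/(2n)\le L$, and at most $\ell$ divisors of $n$ are as large as $n/\ell$. So there are $e^{O(\ell^2)}$ choices for $M$ and for the multiset of those $d_i$ that are at least $n/\ell$. Since $G\ge\sum_i(n-d_i)$, the number of the other $d_i$ is at most
\[
\frac{G/n}{1-1/\ell}\le j:=\Big\lfloor\frac{(1-\eps/2)L}{\beta\ell}\Big\rfloor .
\]
The number of multisets they can form is at most
\[
\binom{\tau(n)+j}{j}\le\Big(\frac{e(\tau(n)+j)}j\Big)^j\le\exp\big((1-\eps/2)(1+\eps/2)L+o(L)\big)=X^{1-\eps^2/4+o(1)} .
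\]
Summing over $n$ gives $\sum_{X/2<g\le X}N_g^*\le X^{2-\eps^2/5}$ for large $X$.

So $N_g^*\le X^{1-\eps^2/10}=o(\Phi(g))$ for all but at most $X^{1-\eps^2/10}$ of the genera in $(X/2,X]$. Insert this in \eqref{final}, and add up the exceptions over dyadic ranges of $g$. Since $\eps$ can be taken arbitrarily small, part (c) follows.
\end{proof}

\end{document}
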